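\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title[The sparse colorful polytopal KKM theorem]{A short proof of the sparse colorful polytopal KKM theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGinnis and Zerbib extended Komiya's polytopal KKM theorem to $n$ families of closed sets in a $(k-1)$-dimensional polytope, assuming only that any $n-k+1$ of the families together form a Komiya cover. We give a short proof of their theorem directly from Brouwer's fixed point theorem. Each family receives its own translate of a cubical grid. Every point is covered by at least $k$ families and lies on the walls of at most $k-1$ grids. This count replaces the subdivision algorithms and connectivity arguments of the earlier proofs.
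\end{abstract}

\maketitle

\section{Introduction}

The theorem of Knaster, Kuratowski, and Mazurkiewicz \cite{KKM} concerns closed sets $A_1,\dots,A_k$ indexed by the vertices of a simplex: if each face is covered by the sets belonging to its vertices, then all the sets have a common point. Gale \cite{Gale} found a colorful version, in which $k$ such covers contribute one set each. Shapley \cite{Shapley} allowed sets indexed by faces, Shih and Lee \cite{ShihLee} combined these two extensions, and Komiya \cite{Komiya} carried Shapley's theorem over to arbitrary polytopes. A colorful version of Komiya's theorem is due to Frick and Zerbib \cite{FZ}.

Sober\'on \cite{Sob22} showed that in Gale's theorem the individual families need not be covers, provided that every union of sufficiently many of them is one. He asked whether the same holds for polytopes, and McGinnis and Zerbib \cite{MZ} proved that it does. To state their result, write $F(P)$ for the set of non-empty proper faces of a polytope $P$.

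\begin{definition}
Let $n\ge k$. Subsets $A^i_\tau$ of $P$, indexed by $i\in[n]$ and $\tau\in F(P)$, form a \emph{$k$-weakly Komiya cover} if
\begin{equation}\label{eq:cover}
\sigma\subset\bigcup_{i\in I}\ \bigcup_{\tau\subset\sigma}A^i_\tau
\end{equation}
for all $I\in\binom{[n]}{n-k+1}$ and all faces $\sigma$ of $P$, including $\sigma=P$. We call $i$ the \emph{color} of $A^i_\tau$.
\end{definition}

\begin{theorem}[McGinnis--Zerbib \cite{MZ}]\label{thm:main}
Let $n\ge k\ge2$, and let $p$ be a point of a polytope $P$ of dimension $k-1$. For $i\in[n]$ and $\tau\in F(P)$, let $y^i_\tau$ be a point of $\tau$ and let $A^i_\tau$ be a closed subset of $P$. Suppose that the sets $A^i_\tau$ form a $k$-weakly Komiya cover. Then for some injection $\pi\colon[k]\to[n]$ and some $\tau_1,\dots,\tau_k\in F(P)$ we have
\[
p\in\conv\{y^{\pi(1)}_{\tau_1},\dots,y^{\pi(k)}_{\tau_k}\}
\qquad\text{and}\qquad
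\bigcap_{j=1}^kA^{\pi(j)}_{\tau_j}\ne\emptyset .
\]
\end{theorem}

The version for open sets follows at once (Remark \ref{rem:open}). Theorem \ref{thm:main} contains all the results mentioned above, and in \cite{MZ} it is applied to piercing $d$-intervals, to dividing several cakes, and to the colorful Carath\'eodory theorem.

We know of three earlier proofs. The original one \cite{MZ} runs an algorithm that subdivides a colored triangulation of $P$ until no edge is monochromatic, and then applies a Sperner-type theorem. McGinnis \cite{McG} extended both the algorithm and the theorem to colorings by matroids. The simplest of the three, and the closest to ours, is Sober\'on's recent proof \cite{Sob26} of a further generalization, to what he calls selection structures. He maps a fine triangulation of $P$ into a simplicial complex of colorful selections, using the high connectivity of such complexes. This yields a face-preserving map $P\to P$, which is surjective by a degree argument.

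Like Sober\'on, we construct a continuous map whose values are colorful convex combinations. Here, however, the map is given by a single formula, \eqref{eq:Y} below, and the pigeonhole principle shows that it is well defined. We need no triangulation, induction, connectivity bound, or degree computation, only the theorems of Brouwer and Carath\'eodory. We do not address the more general results of \cite{McG,Sob26}.

The ingredients have precedents. Diagonally shifted families of disjoint cubes come from Kolmogorov's work on Hilbert's thirteenth problem \cite{Kolmogorov}, and Ostrand \cite{Ostrand} turned them into a tool of dimension theory. Sober\'on \cite{Sob22} used the nearest point map to extend a cover beyond the simplex, and used distance functions as weights. Combining the nearest point map with Brouwer's theorem is a standard device for variational inequalities (see \cite{Eaves}), and Shapley's theorem was derived directly from Brouwer's in \cite{KY,Herings}. What we add is the observation that giving each color its own grid takes care of the colorful and the sparse conditions at the same time.

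In Section \ref{sec:prelim} we extend the cover from $P$ to the whole space. Section \ref{sec:grid} constructs the map, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Put $d=k-1$, and choose coordinates so that $P\subset\R^d$ and $p=0$.

For $x\in\R^d$, let $r(x)$ be the point of $P$ nearest to $x$, and put $u(x)=x-r(x)$. Recall that $r$ is continuous, and that $r(x)$ maximizes the linear function $\langle u(x),\cdot\,\rangle$ over $P$. Define
\[
B^i_\tau=\{x\in\R^d \mid r(x)\in A^i_\tau \text{ and } \langle u(x),y^i_\tau\rangle\ge0\}.
\]
These sets are closed, and $B^i_\tau\cap P=A^i_\tau$.

\begin{lemma}\label{lem:colors}
Every $x\in\R^d$ lies in sets $B^i_\tau$ of at least $k$ different colors $i$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the face of $P$ on which $\langle u(x),\cdot\,\rangle$ is maximal (so $\sigma=P$ if $u(x)=0$). Then $r(x)\in\sigma$, and the maximum is non-negative because $0\in P$. By \eqref{eq:cover}, among any $n-k+1$ colors there is a color $i$ with $r(x)\in A^i_\tau$ for some $\tau\subset\sigma$. Since $y^i_\tau\in\sigma$, this gives $x\in B^i_\tau$. Hence at most $n-k$ colors miss $x$.
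\end{proof}

\section{Shifting a grid}\label{sec:grid}

\begin{lemma}\label{lem:map}
For every $\varepsilon>0$ there is a continuous map $Y\colon\R^d\to P$ with the following property. For each $x\in\R^d$ there are a set $I\subset[n]$ and faces $(\tau_i\mid i\in I)$ such that
\[
Y(x)\in\conv\{y^i_{\tau_i}\mid i\in I\}
\qquad\text{and}\qquad
\dist(x,B^i_{\tau_i})\le\varepsilon\sqrt d\ \text{ for all } i\in I.
\]
\end{lemma}

\begin{proof}
The \emph{walls of color $i\in[n]$} are the hyperplanes $\{x\mid x_j=t\}$ with $j\in[d]$ and $t\in\varepsilon(\Z+\frac in)$. They cut $\R^d$ into disjoint open cubes of side $\varepsilon$, the \emph{cubes of color $i$}. Call a cube $Q$ of color $i$ \emph{active} if it meets $B^i_\tau$ for some $\tau$. In that case fix one such $\tau$ and put $y_Q=y^i_\tau$.

The active cubes cover $\R^d$. Indeed, the $n$ sets $\varepsilon(\Z+\frac in)$ are pairwise disjoint, so each coordinate of a point $x$ puts it on a wall of at most one color. Thus $x$ lies on walls of at most $d=k-1$ colors. By Lemma \ref{lem:colors}, $x$ lies in a set $B^i_\tau$ whose color is not one of these, and then the cube of color $i$ containing $x$ is active.

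We may therefore define
\begin{equation}\label{eq:Y}
Y(x)=\frac{\sum_Q \dist(x,\R^d\setminus Q)\,y_Q}{\sum_Q \dist(x,\R^d\setminus Q)},
\end{equation}
where both sums run over the active cubes. The sums are locally finite and the denominator is positive, so $Y$ is continuous. The value $Y(x)$ is a convex combination of the points $y_Q$ with $x\in Q$. These cubes have distinct colors, and each of them has diameter $\varepsilon\sqrt d$ and meets the set $B^i_\tau$ chosen for it. Take $I$ to be the set of their colors, and the $\tau_i$ to be the faces chosen for them.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Given $\varepsilon>0$, take $Y$ from Lemma \ref{lem:map}. The continuous map $r-Y$ sends the compact convex set $P-P=\{a-b\mid a,b\in P\}$ into itself, so by Brouwer's theorem it has a fixed point $z_\varepsilon\in P-P$. This means that $-u(z_\varepsilon)=Y(z_\varepsilon)$.

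Lemma \ref{lem:map} attaches to $z_\varepsilon$ a set $I$ and faces $\tau_i$, for which there are only finitely many possibilities. Hence, along some sequence $\varepsilon\to0$, these data are constant and $z_\varepsilon$ converges to a point $z$. Since $u$ is continuous and the sets $B^i_\tau$ are closed, we obtain
\[
-u(z)\in\conv\{y^i_{\tau_i}\mid i\in I\}
\qquad\text{and}\qquad
z\in B^i_{\tau_i}\ \text{ for all } i\in I.
\]
The second condition gives $\langle u(z),y^i_{\tau_i}\rangle\ge0$ for all $i\in I$, so the first gives $\langle u(z),-u(z)\rangle\ge0$. Thus $u(z)=0$. In other words, $z\in P$ and $p=0\in\conv\{y^i_{\tau_i}\mid i\in I\}$.

By Carath\'eodory's theorem, we can discard colors so that $|I|\le d+1=k$ and $p$ is still in the convex hull. By Lemma \ref{lem:colors}, we can then add colors $i$, with faces $\tau_i$ satisfying $z\in B^i_{\tau_i}$, until $|I|=k$. Now $z\in B^i_{\tau_i}\cap P=A^i_{\tau_i}$ for all $i\in I$, and any enumeration $\pi$ of $I$, with the corresponding faces, is as required. \qed

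\begin{remark}\label{rem:open}
Suppose instead that all the sets $A^i_\tau$ are open in $P$. For $\delta>0$, replace $A^i_\tau$ by the closed subset consisting of those points of $P$ that are at distance at least $\delta$ from every point of $P\setminus A^i_\tau$. Since the faces of $P$ are compact, the finitely many inclusions \eqref{eq:cover} still hold when $\delta$ is small enough. Theorem \ref{thm:main} for the smaller sets then gives the same conclusion for the original ones.
\end{remark}

\end{document}
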